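\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\M}{\mathfrak M}
\newcommand{\oM}{\overline{\mathfrak M}}
\newcommand{\X}{\mathfrak X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dbar}{\bar\partial}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pair}[1]{\big\langle #1\big\rangle}

\begin{document}

\title{On the Hyperplane Property for\\ Reduced Genus-One Gromov-Witten Invariants}
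\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Li and Zinger expressed the reduced genus-one Gromov-Witten invariants of a complete
intersection through the Euler class of a cone of holomorphic sections over the main
component of the space of stable maps to $\bP^n$. We give a short proof of their theorem.
We replace the cone by the tautological bundle over the closure of its generic fibers in a
Grassmannian, and we find the limiting fibers by Cauchy's theorem. No gluing construction
and no resolution of the moduli space is needed. The argument also proves the almost
K\"ahler version of the theorem, without its regularity hypothesis on the almost complex
structure.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Reduced Invariants and Complete Intersections}

Gromov-Witten invariants of a complete intersection are usually computed by moving the
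problem to the ambient projective space, where localization is available. Let
\[
L=\cO(a_1)\oplus\dots\oplus\cO(a_m)\longrightarrow\bP^n,\qquad a_1,\dots,a_m\ge1,
\]
and let $Y$ be the zero set of a holomorphic section $s$ of $L$ which is transverse to zero.
A stable map $u\colon\Sigma\to\bP^n$ lands in $Y$ exactly when $s\circ u$ is the zero
element of $H^0(\Sigma;u^*L)$. In genus zero these vector spaces form a bundle $\cV$ over
the moduli space, and one obtains the \emph{hyperplane property}
\[
\GW^Y_{0,k}(d;\psi)=\pair{\psi\, e(\cV),[\oM_{0,k}(\bP^n,d)]}.
\]

In genus one, the dimension of $H^0(\Sigma;u^*L)$ jumps when $u$ contracts a subcurve of
genus one. Thus $\cV$ is only a \emph{cone}, that is, a family of vector spaces of varying
dimension. Zinger \cite{Z2} nevertheless defined its Euler class over the closure
$\oM^0_{1,k}(\bP^n,d)$ of the locus of maps with smooth domains. He also defined
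\emph{reduced} invariants $\GW^{0;Y}_{1,k}$ of every compact symplectic manifold $Y$
\cite{Z1,Z3}. Li and Zinger proved that the two constructions match.

\begin{thm}[{\cite[Theorem 1.1 and Remark 1]{LZ}}]\label{main}
Suppose $L$ and $Y\subset\bP^n$ are as above, $d\ge1$, and $k\ge0$. For every
$\psi\in H^*(\oM_{1,k}(\bP^n,d);\Q)$,
\begin{equation}\label{main_e}
\GW^{0;Y}_{1,k}(d;\psi)=\pair{\psi\, e(\cV),[\oM^0_{1,k}(\bP^n,d)]}.
\end{equation}
\end{thm}

In this paper we give a short proof of this theorem, directly for the invariants
of~\cite{Z3}.

\medskip\noindent
\emph{Remark 1:} The right side of \eqref{main_e} is defined in \cite{Z2,LZ} by zero sets of
multisections of $\cV$. In practice it is evaluated on the desingularization of \cite{VZ}.
We prove \eqref{main_e} with either meaning; see Subsection~\ref{proj_subs}.

\medskip\noindent
\emph{Remark 2:} In \cite[Theorem 2.3]{LZ}, $\bP^n$ is replaced by a compact almost K\"ahler
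manifold whose almost complex structure satisfies a regularity condition.
Theorem~\ref{general} below contains this version and does not require that condition.

\subsection{Limits of Spaces of Bundle Sections}\label{cone_subs}

Let $(X,\omega)$ be a compact symplectic manifold of dimension $2n$ with a tame almost
complex structure~$J$. Fix a nonzero class $A\in H_2(X;\mathbb Z)$ and $k\ge0$. We write
$\oM=\oM_{1,k}(X,A;J)$, and $\X$ for a small neighborhood of $\oM$ in the space of all
stable maps, holomorphic or not.

Let $(L,\nabla)\to X$ be a direct sum of $m$ complex line bundles with connections. We call
it \emph{positive} if each summand has positive degree on every nonconstant component of
every element of $\oM$. This follows from the positivity assumed in \cite{LZ}. Put
\[
D=2\big(\langle c_1(TX),A\rangle+k\big),\qquad N=\langle c_1(L),A\rangle .
\]
For $b=(\Sigma,u)\in\X$, the $(0,1)$-part $\dbar_\nabla$ of the pulled-back connection makes
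$u^*L$ a holomorphic bundle. The cone $\cV\to\X$ has fibers $\cV_b=H^0(\Sigma;u^*L)$.

Denote by $\M^0(\nu)$ the space of solutions of $\dbar_Ju+\nu=0$ with smooth domains. If the
perturbation $\nu$ is small and regular, in the sense recalled in
Subsection~\ref{review_subs}, this space has dimension $D$, and $\cV$ restricts to a complex
vector bundle of rank $N$ on it. Call a continuous multisection $\varphi$ of $\cV$ over the
closure of $\M^0(\nu)$ \emph{generic} if it is smooth and transverse to zero on $\M^0(\nu)$
and its remaining zeros form a set of dimension at most $D-2N-2$. In \cite{Z2,LZ}, the
Poincar\'e dual of $e(\cV)$ is the class of $\varphi^{-1}(0)$. Most of \cite{LZ} is devoted
to constructing such multisections, by gluing bundle sections near every boundary stratum.

We change the base instead. Let
\[
\cG=\big\{(b,K):\ b\in\X,\ K\subset\cV_b\text{ is a linear subspace},\ \dim_\C K=N\big\},
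\]
with projection $\pr\colon\cG\to\X$ and tautological bundle $\cK\to\cG$. Embed $\M^0(\nu)$
in $\cG$ by $b\mapsto(b,\cV_b)$, and let $Z(\nu)$ be its closure.

\begin{thm}\label{euler}
Suppose $(L,\nabla)$ is positive, $\psi\in H^{D-2N}(\oM;\Q)$, and $\nu$ is small and regular.
\begin{enumerate}
\item[(1)] The space $Z(\nu)$ is compact, and $Z(\nu)-\M^0(\nu)$ is a closed subset of
dimension at most $D-2$. In particular, $Z(\nu)$ has a fundamental class.
\item[(2)] The number $I(\psi)=\pair{\psi\, e(\cK),[Z(\nu)]}$ does not depend on $\nu$.
\item[(3)] For every generic multisection $\varphi$ of $\cV$,
$I(\psi)=\pair{\psi,[\varphi^{-1}(0)]}$.
\end{enumerate}
\end{thm}

The main task is to find the points of $Z(\nu)$ over a map $u$ which contracts a genus-one
subcurve. Let $z_1,\dots,z_\ell$ be coordinates on the rest of the curve at the attaching
points $q_1,\dots,q_\ell$. The holomorphic differential of a nearby torus has no zeros, and
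this forces it to resemble $\rho_i\,dz_i/z_i^2$ near $q_i$. By Cauchy's theorem, all limits
$F$ of holomorphic functions then satisfy one and the same relation
\[
\sum_i c_i\,F'(q_i)=0,\qquad [c_1:\dots:c_\ell]=\lim\,[\rho_1:\dots:\rho_\ell].
\]
Applied to the maps, this relation bounds the dimension of the boundary. Applied to the
sections, it identifies the limit of the spaces $\cV_b$. The hyperplane property then
reduces to computing the Euler class of the vector bundle $\cK$ from the section $s\circ u$.

We take as given the perturbation framework in which the reduced invariants are defined, in
the form of (P1) and (P2) in Subsection~\ref{review_subs}. We use no result of \cite{LZ},
and none of the gluing or sharp compactness theorems of \cite{Z1,Z2,Z3}. The existence of
generic multisections, \cite[Theorem~1.3]{LZ}, is not needed in our argument and is not
reproved.

\subsection{A Special Case and Related Work}

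For a Calabi-Yau threefold, the standard genus-one invariant exceeds the reduced one by
$1/12$ of the genus-zero invariant \cite[Theorem~1.1]{Z3}. For a quintic $Y\subset\bP^4$,
Theorem~\ref{main} therefore gives the formula of \cite{LZ},
\[
\GW^Y_{1,0}(d;1)=\tfrac1{12}\,\GW^Y_{0,0}(d;1)+\pair{e(\cV),[\oM^0_{1,0}(\bP^4,d)]}.
\]
Chang and Li \cite{CL} proved this formula algebraically, using a blowup of the moduli space
and cosection localization. Lee and Oh \cite{LO} extended their method to complete
intersections. Combined with Zinger's comparison theorem \cite{Z4}, this gives a second
proof of \eqref{main_e} for descendant insertions. An algebraic reduced class for general
targets is constructed in \cite{RSW}. Xu \cite{Xu} has recently defined symplectic reduced
invariants in all genera, and leaves their hyperplane property open.

Several of our ingredients come from earlier work. The closure in a Grassmannian is the Nash
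transform, or Rossi blowup \cite{Ro}. Cobos Rabano, Mann, Manolache, and Picciotto
\cite{CMMP} use it to define algebraic reduced invariants, following a related construction
of Hu and Li \cite{HL}. Steps 1 and 2 of Subsection~\ref{proof_subs} follow
\cite[Subsection~2.2]{LZ}. The statement of Proposition~\ref{limits}(2) is essentially the
smooth-domain case of \cite[Lemma~4.2]{LZ}; only the proof is ours. The linear dependence of
the derivatives at the points $q_i$ appears in \cite{V,Z1}. In the algebraic setting it is
explained by elliptic singularities in \cite{RSW} and by residues in \cite{RS}. For
nonintegrable $J$ we use a form of the Carleman similarity principle
\cite[Section~2.3]{MS} on the whole torus. Ekholm and Shende \cite{ES} use this principle on
necks to study contracted components; see also \cite{DW}.

\section{The Genus-One Hyperplane Property}

\subsection{Definitions and Conventions}\label{review_subs}

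We work in orbifold charts. As in \cite{Z3}, zero sets of multisections are locally finite
unions of weighted branches \cite{FO}, and we still call them orbifolds. Smoothness and
transversality refer to each branch.

\paragraph{Stable maps.}
Fix $p>2$. The elements of $\X$ are stable $L^p_1$-maps, with the topology of
\cite[Section~3]{LT}. A convergent sequence $(\Sigma_r,u_r)\to(\Sigma,u)$ has the following
properties. After marked points are added, $\Sigma$ is the central fiber of its
semi-universal deformation $\cU\to\Delta$, and $\Sigma_r$ is the fiber over a point
$t_r\to0$. The maps $u_r$ converge to $u$ uniformly, and in $L^p_1$ on compact sets away from
the nodes. The norms $\|du_r\|_{L^p}$, taken with respect to a Hermitian metric on $\cU$, are
bounded. We give $\cV$ the topology of uniform convergence, so the multisections of
\cite{Z2,LZ} are continuous. We topologize $\cG$ as a quotient of the space of $N$-frames
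in~$\cV$.

Since $\X$ is a small neighborhood of $\oM$, each component of each map in $\X$ either has
class zero, or has positive area and positive degree for every summand of~$L$. The
\emph{core} of $\Sigma$ is its smallest subcurve of genus one; it is a torus or a cycle of
spheres. If the core has class zero, the \emph{ghost} of $b=(\Sigma,u)$ is the largest
connected subcurve $G$ of class zero containing it. Otherwise $b$ has no ghost. The rest of
$\Sigma$ consists of $\ell\ge1$ trees of spheres, the \emph{tails} $T_i$, attached to $G$ at
points $q_i$.

If $u$ is $J$-holomorphic near $G$, then it is constant on $G$. In this case, for
$w=(w_i)\in E_b=\bigoplus_iT_{q_i}T_i$ we put
\begin{equation}\label{Kw_e}
\cD_bw=\sum_i du(w_i)\in T_{u(G)}X,\qquad
K_w=\Big\{\xi\in\cV_b:\ \sum_i\nabla_{w_i}\xi=0\Big\}.
\end{equation}

\paragraph{Perturbations.}
A perturbation $\nu$ is a continuous multisection of the bundle of $u^*TX$-valued
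$(0,1)$-forms over $\X$. It is required to be smooth on each stratum, that is, on the maps of
each combinatorial type. Let $\oM(\nu)$ be the zero set of $\dbar_J+\nu$. A \emph{ghost
neighborhood} is an open subset $\cN$ of the universal curve over $\X$ containing all ghosts.
A perturbation, or a family of them, is \emph{effectively supported} if it vanishes on some
ghost neighborhood \cite[Definition~1.2]{Z3}. An effectively supported $\nu$ is
\emph{regular} if the following two conditions hold.
\begin{enumerate}
\item[(R1)] On each stratum without a ghost, $\dbar_J+\nu$ is transverse to zero.
\item[(R2)] On each stratum with a ghost, the equation on the tails, for maps constant
on~$G$, is transverse. So is the equation $\cD_bw=0$ on the space of pairs $(b,[w])$, where
$b$ is a solution and $[w]\in\bP E_b$.
\end{enumerate}
Suppose the domains in a stratum have $\delta$ nodes. The solution space in (R1) has
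dimension $D-2\delta$. In (R2), omitting the equation on $G$ raises the index by $2n$, and
$\delta\ge\ell$. Hence the space $\cR$ of pairs with $\cD_bw=0$ satisfies
\begin{equation}\label{dim_e}
\dim\cR=(D-2\delta+2n)+2(\ell-1)-2n\le D-2 .
\end{equation}

We use Gromov compactness and general position in the following form; see
\cite[Subsections 1.3 and 1.4]{Z3}.
\begin{enumerate}
\item[(P1)] If $\nu$ is small enough, $\oM(\nu)$ is compact and lies in any given
neighborhood of $\oM$. The same holds for the solution space of a compact family of small
perturbations.
\item[(P2)] Let $\nu$ be small and effectively supported, and let $\cN$ be a sufficiently
small ghost neighborhood. Then $\nu$ is a limit of regular perturbations $\nu_r$ vanishing
on~$\cN$. If $\dbar_J+\nu$ is already transverse along a compact set $C\subset\M^0(\nu)$, one
can take $\nu_r=\nu$ on a fixed neighborhood of~$C$. Any two small regular perturbations are
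joined by a small effectively supported path for which (R1) and (R2) hold with the parameter
as an extra variable.
\end{enumerate}
Statement (P2) is the usual Sard-Smale argument, with variations of $\nu$ supported off
$\overline\cN$ and away from~$C$. We recall why these variations suffice. Every nonconstant
component of a solution has an open part outside $\overline\cN$. An element of the cokernel of
the universal linearization in (R1) or (R2) vanishes on these parts and solves the adjoint
equation away from the nodes. By unique continuation it vanishes on all nonconstant
components. The other components outside the ghost form constant trees of spheres, which
carry no obstructions.

\paragraph{Fundamental classes.}
Cohomology means sheaf cohomology with coefficients in $\Q$, and the dimension of a compact
set is its covering dimension. We use three standard facts \cite{HW,Sp}. The cohomology of a
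compact space vanishes above its dimension. A compact space covered by countably many compact
sets of dimension at most $j$ has dimension at most $j$. The cohomology of a compact subset of
a Hausdorff space is the direct limit of the cohomology of its neighborhoods.

By the last fact we may assume that $\psi$ is defined on $\X$. Moreover, if $Q\subset\X$ is
compact and $\dim Q<\deg\psi$, then $\psi$ vanishes on an open set $W\supset Q$, and so
\begin{equation}\label{lift_e}
\psi\ \text{ lifts to a class }\ \hat\psi\in H^*(\X,W).
\end{equation}

By a \emph{$j$-cycle} we mean a compact space $Z$ with an open subset $Z^0$ such that $Z^0$ is
an oriented $j$-dimensional orbifold and $\dim(Z-Z^0)\le j-2$. Then $H^j_c(Z^0)\to H^j(Z)$ is
an isomorphism, so integration over $Z^0$ defines a fundamental class $[Z]$.

The \emph{main component} $\oM^0(\nu)$ consists of the solutions $b$ which have no ghost or
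satisfy $\ker\cD_b\ne0$. If $\nu$ is regular, every compact subset of $\oM^0(\nu)-\M^0(\nu)$
has dimension at most $D-2$, by (R1) and \eqref{dim_e}. The closure of $\M^0(\nu)$ lies in the
main component, as Subsection~\ref{res_subs} will show again, and is therefore a $D$-cycle.
The reduced invariant of \cite{Z3} is the value of a cohomology class on this cycle, for any
small regular~$\nu$.

The next lemma is the usual localization of an Euler class.

\begin{lmm}\label{local}
Suppose $Z\subset\cG$ is a $D$-cycle, $W\subset\X$ is open, $\hat\psi\in H^{D-2N}(\X,W)$
lifts $\psi$, and $\sigma$ is a continuous multisection of $\cK$ over $Z$. If
$C=\sigma^{-1}(0)-\pr^{-1}(W)$ lies in $Z^0$ and $\sigma$ is smooth and transverse to zero
near $C$, then
\[
\pair{\psi\,e(\cK),[Z]}=\int_{\sigma^{-1}(0)}\hat\psi ,
\]
where the integral is taken over a neighborhood of the compact set $C$ in $\sigma^{-1}(0)$.
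\end{lmm}

\begin{proof}
The pullback of the Thom class by $\sigma$, averaged over the branches, is a lift of $e(\cK)$
supported on $\sigma^{-1}(0)$. Its product with $\hat\psi$ is a lift of $\psi\,e(\cK)$
supported on $C$. Apply excision and the Thom isomorphism near $C$.
\end{proof}

\subsection{Statement and Proof of the General Case}\label{proof_subs}

The analytic input is the following proposition, proved in Section~\ref{limits_sec}.

\begin{prp}\label{limits}
Suppose $(L,\nabla)$ is positive.
\begin{enumerate}
\item[(1)] The map $\pr\colon\cG\to\X$ is proper, and it is a homeomorphism over the open set
of maps without a ghost. The tautological family $\cK$ is a vector orbibundle.
\item[(2)] Given a ghost neighborhood $\cN$, let $\cZ_\cN\subset\cG$ be the closure of the set
of maps which have smooth domains and are $J$-holomorphic on $\cN$. If $(b,K)\in\cZ_\cN$ and
$b$ has a ghost, then there is a nonzero $w\in E_b$ such that
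\[
\cD_bw=0\qquad\text{and}\qquad K=K_w .
\]
\end{enumerate}
\end{prp}

\begin{thm}\label{general}
Suppose $(X,\omega,J)$, $A$, $k$, $(L,\nabla)$, and $\psi$ are as in Theorem~\ref{euler}. Let
$s$ be a section of $L$, transverse to zero, such that $\nabla s\colon TX\to L$ is complex
linear. If $Y=s^{-1}(0)$, then
\[
\GW^{0;Y}_{1,k}(A;\psi)=I(\psi).
\]
\end{thm}

The left side is summed over the classes in $H_2(Y;\mathbb Z)$ which map to $A$. We mark
spaces of maps to $Y$ by a subscript. Their expected dimension is $D-2N$.

\begin{proof}
\emph{Step 1: a perturbation adapted to $s$.}
Choose a tubular neighborhood $\tau\colon U\to Y$ on which $\nabla s$ is onto. Choose a
complex isomorphism $\Pi\colon\tau^*TY\to\ker\nabla s|_U$ which is the identity along~$Y$. Let
$\beta$ be a cutoff function on $\X$ which equals $1$ near $\oM_Y$ and is supported in a small
neighborhood of $\oM_Y$ consisting of maps into $U$. Given a regular perturbation $\nu_Y$ for
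$Y$, set
\[
\nu(\Sigma,u)=\beta(\Sigma,u)\;\Pi\,\nu_Y(\Sigma,\tau\circ u).
\]
This perturbation is effectively supported, since $u$ and $\tau\circ u$ have the same ghost.
Take $\nu_Y$ small enough that $\nu$ is small and, by (P1), $\beta=1$ near $\oM_Y(\nu_Y)$ and
$\oM_Y(\beta\nu_Y)$. The elements of $\oM(\nu)$ with image in $Y$ then form $\oM_Y(\nu_Y)$.
Since $\nabla s$ is complex linear and annihilates $\nu$,
\begin{equation}\label{chain_e}
\dbar_\nabla(s\circ u)=\nabla s\,\big(\dbar_Ju+\nu(\Sigma,u)\big)
\qquad\text{for all }(\Sigma,u)\in\X .
\end{equation}
In particular, $s\circ u\in\cV_b$ for every $b=(\Sigma,u)\in\oM(\nu)$.

\smallskip
\emph{Step 2: transversality at smooth domains.}
Let $b\in\M^0_Y(\nu_Y)$. Denote by $\Lambda_X$ and $\Lambda_Y$ the linearizations at $b$ of
the perturbed equations for $X$ and $Y$, including variations of the domain. The operator
$\Lambda_X$ restricts to $\Lambda_Y$, and differentiating \eqref{chain_e} gives
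$\nabla s\circ\Lambda_X=\dbar_\nabla\circ\nabla s$. Thus $0\to TY\to TX|_Y\to L|_Y\to0$ induces
a short exact sequence of the operators $\Lambda_Y$, $\Lambda_X$, $\dbar_\nabla$.

The first operator is onto by (R1). The last is onto because $u^*L$ is a sum of line bundles
of positive degree on a torus. So $\Lambda_X$ is onto, and the sequence
\[
0\longrightarrow\ker\Lambda_Y\longrightarrow\ker\Lambda_X
\xrightarrow{\ \nabla s\ }\cV_b\longrightarrow0
\]
is exact. It respects orientations, because the linear homotopies of the three operators to
their complex linear parts preserve the exact sequence of operators. Hence $\M^0(\nu)$ is cut
out transversally near $\M^0_Y(\nu_Y)$, and $s\circ u$ is a transverse section of $\cV$ there.
Its zero set is $\M^0_Y(\nu_Y)$, with the correct orientation and weights.

\smallskip
\emph{Step 3: a section of $\cK$.}
Fix $\cN$ as in (P2). The set
\[
S=\cZ_\cN\cap\pr^{-1}\big(\oM(\nu)\big)
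\]
is compact. We claim that $s\circ u\in K$ for all $(b,K)\in S$. If $b$ has no ghost, then
$K=\cV_b$. Otherwise $K=K_w$ with $\cD_bw=0$, and the chain rule gives
\[
\sum_i\nabla_{w_i}(s\circ u)=\nabla s\,(\cD_bw)=0 .
\]
So $\sigma(b,K)=s\circ u$ is a continuous section of $\cK$ over $S$.

The compact set $P=\pr(\sigma^{-1}(0))$ consists of solutions with image in $Y$. By
Proposition~\ref{limits}(2),
\[
\M^0_Y(\nu_Y)\subset P\subset\oM^0_Y(\nu_Y).
\]
Hence the compact set $Q=P-\M^0_Y(\nu_Y)$ has dimension at most $D-2N-2$. Choose $W\supset Q$
and $\hat\psi$ as in \eqref{lift_e}. Then $C=P-W$ is a compact subset of $\M^0_Y(\nu_Y)$, and
by definition
\begin{equation}\label{GW_e}
\GW^{0;Y}_{1,k}(A;\psi)=\int_{\M^0_Y(\nu_Y)}\hat\psi .
\end{equation}

\smallskip
\emph{Step 4: general position.}
By Step 2 and (P2), there are regular perturbations $\nu_r\to\nu$ which vanish on $\cN$ and
equal $\nu$ on an open set $W'\supset C$ of maps with smooth domains. The set
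$S\cup\bigcup_rZ(\nu_r)$ is compact, by (P1) and properness of $\pr$. Extend $\sigma$ to a
continuous section of the vector bundle $\cK$ over this set.

For large $r$, all zeros of $\sigma$ in $Z(\nu_r)$ lie over $W\cup W'$. Otherwise they would
accumulate at a zero of $\sigma$ in $S$ which does not lie over $W\cup W'$, whereas
$P\subset W\cup W'$. Over $W'$, the space $Z(\nu_r)$ coincides with $\M^0(\nu)$, and
$\sigma=s\circ u$. By Step 2, Lemma~\ref{local} applies to $Z(\nu_r)$ and identifies $I(\psi)$
with the right side of \eqref{GW_e}.
\end{proof}

\section{Proofs of Theorems \ref{euler} and \ref{main}}

\subsection{The Fibers of the Cone}\label{fibers_subs}

This subsection is independent of Proposition~\ref{limits}.

\begin{lmm}\label{vanish}
Suppose $M$ is a holomorphic line bundle on a connected nodal curve $\Sigma$, of nonnegative
degree on every component.
\begin{enumerate}
\item[(1)] If $\Sigma$ has genus one and $M$ has positive degree on the core, then $H^1(M)=0$.
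\item[(2)] If $\Sigma$ has genus zero and $q$ is a smooth point on a component where $M$ has
positive degree, then $H^1(M(-2q))=0$.
\end{enumerate}
\end{lmm}

\begin{proof}
Deleting a sphere which has only one node and does not contain $q$ leaves $H^1$ unchanged,
since the kernel of the restriction map has degree at least $-1$ on that sphere. In (2) we are
thus reduced to a bundle of degree at least $-1$ on $\bP^1$. In (1) we are reduced to the
core, where $H^1(M)$ is dual to $H^0(M^{-1})$. A section of $M^{-1}$ vanishes on a component
where $M$ has positive degree, hence on the adjacent components, and so everywhere.
\end{proof}

If $b$ has no ghost, then $\dim\cV_b=N$ by (1) and Riemann-Roch. Now let $b$ be as in
\eqref{Kw_e}. An element $\xi$ of $\cV_b$ is a constant on $G$, together with sections on the
tails taking this value at the points $q_i$. By (2), $\dim\cV_b=N+m$, and the derivatives
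$\nabla\xi(q_i)$ can be prescribed independently. Therefore, for $w\ne0$,
\begin{equation}\label{Kdim_e}
\dim K_w=N,\qquad\text{and $K_w$ determines $[w]\in\bP E_b$.}
\end{equation}

\subsection{The Cycle $Z(\nu)$}

\begin{proof}[Proof of Theorem~\ref{euler}]
(1) The space $Z(\nu)$ is compact by (P1) and Proposition~\ref{limits}(1). Its part over the
maps with smooth domains is $\M^0(\nu)$, which is thus open. Its other points without a ghost
lie in strata of dimension at most $D-2$.

Since $\nu$ vanishes on some ghost neighborhood $\cN$, we have $Z(\nu)\subset\cZ_\cN$. By
Proposition~\ref{limits}(2), the points with a ghost lie in the images of the maps
\[
\cR\longrightarrow\cG,\qquad (b,[w])\longmapsto(b,K_w).
\]
These maps are continuous, because along a stratum $K_w$ is the kernel of a continuous family
of surjective Fredholm operators. They are injective by \eqref{Kdim_e}. So by \eqref{dim_e},
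$Z(\nu)-\M^0(\nu)$ is covered by countably many compact sets of dimension at most $D-2$.

(2) Join $\nu_0$ to $\nu_1$ by a path $\nu_t$ as in (P2). The spaces $\M^0(\nu_t)$ form an
oriented orbifold $\widehat\M$ of dimension $D+1$, with boundary $\M^0(\nu_1)-\M^0(\nu_0)$. Let
$\widehat Z$ be its closure in $[0,1]\times\cG$. The argument for (1) shows that $\widehat Z$
is compact and $\dim(\widehat Z-\widehat\M)\le D-1$. Hence $\psi\,e(\cK)\in H^D(\widehat Z)$
comes from $H^D_c(\widehat\M)$. By Stokes' theorem, its integrals over the two ends agree.

(3) Every $(b,K)\in Z(\nu)$ is a limit of points $(b_r,\cV_{b_r})$ with $b_r\in\M^0(\nu)$. So
$\varphi(b)=\lim\varphi(b_r)\in K$ for each branch of $\varphi$, and $\varphi$ lifts to a
continuous multisection of $\cK$ over $Z(\nu)$. Apply \eqref{lift_e} to
$Q=\varphi^{-1}(0)-\M^0(\nu)$, and then Lemma~\ref{local}.
\end{proof}

\subsection{The Case of Projective Space}\label{proj_subs}

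\begin{proof}[Proof of Theorem~\ref{main}]
Give $L\to\bP^n$ its standard connection. It is positive, and $\nabla s$ is complex linear. We
may assume that $\deg\psi=D-2N$, since both sides of \eqref{main_e} vanish in other degrees.

The bundle $T\bP^n$ is a quotient of $\cO(1)^{\oplus(n+1)}$. For a holomorphic stable map $u$,
Lemma~\ref{vanish} thus gives $H^1(u^*T\bP^n)=0$ if there is no ghost, and
$H^1(T_i;u^*T\bP^n(-2q_i))=0$ on each tail if there is one. The first statement is (R1). The
second says that the tails are unobstructed and that their $1$-jets at the points $q_i$ move
freely, which gives (R2). So $\nu=0$ is regular. By Theorems~\ref{general}
and~\ref{euler},
\[
\GW^{0;Y}_{1,k}(d;\psi)=\pair{\psi\,e(\cK),[Z(0)]}=\pair{\psi,[\varphi^{-1}(0)]}
\]
for every generic multisection $\varphi$ of $\cV$ over $\oM^0_{1,k}(\bP^n,d)$. This is
\eqref{main_e}.
\end{proof}

A desingularization as in \cite{VZ} is a compact orbifold $\widetilde\M$ over
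$\oM^0_{1,k}(\bP^n,d)$, with the same dense open stratum, together with a vector bundle
$\widetilde\cV$ of rank $N$ contained in the pullback of~$\cV$. It defines a map
$\widetilde\M\to Z(0)$ which is the identity on the open stratum and pulls $\cK$ back to
$\widetilde\cV$. So the number above also equals
$\pair{\psi\,e(\widetilde\cV),[\widetilde\M]}$, as claimed in Remark~1.

\section{Proof of Proposition \ref{limits}}\label{limits_sec}

Throughout this section, $\Sigma_r$ is the fiber of $\cU\to\Delta$ over $t_r\to0$, and
$\Sigma$ is the central fiber. Near a node of $\Sigma$, the manifold $\cU$ has coordinates
$(x,z,t')$ in which the map to $\Delta$ is $(xz,t')$ and the singular fibers fill a union of
coordinate hyperplanes.

\subsection{Normal Families}

We first record a version of Montel's theorem.

\begin{lmm}\label{montel}
Suppose $B\subset\cU$ is open, and $\cA_r$ are matrices of $(0,1)$-forms on $\Sigma_r\cap B$
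which are bounded in $L^p$ and converge to $\cA$ in $L^p$ on compact sets away from the nodes
of $\Sigma$. Then every uniformly bounded sequence of continuous solutions of
$\dbar f_r=\cA_rf_r$ has a subsequence converging, uniformly on compact subsets of $B$, to a
continuous solution of $\dbar f=\cA f$.
\end{lmm}

\begin{proof}
The forms $\dbar f_r$ are bounded in $L^p$. Consider a neck
$\Sigma_r\cap\{|x|,|z|\le\epsilon\}$. On the half where $|x|\ge|z|$, the metric is uniformly
equivalent to $|dx|^2$. Write $\dbar f_r=\alpha_r\,d\bar x$ there, and extend $\alpha_r$ by
zero to the $x$-plane. Its Cauchy transform $g_r(x)$ is bounded in $C^{1-2/p}$. Define
$\tilde g_r(z)$ in the same way from the other half.

The function $f_r-g_r(x)-\tilde g_r(z)$ is holomorphic and uniformly bounded on the neck. By
its Laurent expansion, it is the sum of a holomorphic function of $x$ and one of $z$. Cauchy's
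estimates bound both summands in $C^1$ on the discs of radius $\epsilon/2$. So near the node,
$f_r$ is the restriction of a function of $(x,z)$ with uniformly bounded H\"older norm. The
same argument with one coordinate works near a smooth point of $\Sigma$.

The Arzel\`a-Ascoli theorem now gives the subsequence. The equation passes to the limit away
from the nodes, and the nodes are removable singularities on each branch.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{limits}(1)]
In a local frame of $L$ with connection matrix $\theta$, the elements of $\cV$ are the
solutions of $\dbar\xi=-(u^*\theta)^{0,1}\xi$. So Lemma~\ref{montel} applies to them.

Given $b\in\X$, choose finitely many smooth points of its domain such that evaluation at these
points is injective on $\cV_b$. Extend the points to nearby curves and trivialize $L$ near
their images. This gives a continuous, fiberwise linear map $\ev\colon\cV\to\C^j$ over a
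neighborhood $W$ of~$b$. After shrinking $W$, we have
$\sup|\xi|\le\mathrm{const}\cdot|\ev\,\xi|$ on $\cV|_W$. Otherwise Lemma~\ref{montel} would
produce a nonzero element of $\cV_b$ in the kernel of $\ev$.

By this bound and Lemma~\ref{montel} again, $\ev$ identifies $\cV|_W$ homeomorphically with a
closed subset of $W\times\C^j$. Hence $\cG|_W$ is a closed subset of
$W\times\mathrm{Gr}(N,\C^j)$, and $\cK$ is pulled back from the Grassmannian. In particular,
$\pr$ is proper. Over the maps without a ghost, $\dim\cV_b=N$, so $\pr$ is a proper bijection
and thus a homeomorphism.
\end{proof}

\subsection{The Residue Relation}\label{res_subs}

\begin{proof}[Proof of Proposition~\ref{limits}(2)]
Write $(b,K)=\lim\,(b_r,\cV_{b_r})$, where the curves $\Sigma_r$ are smooth and the maps $u_r$
are $J$-holomorphic on a fixed neighborhood $B\subset\cU$ of the ghost $G$. Then $u$ is also
$J$-holomorphic near $G$. Let $(x_i,z_i,t')$ be coordinates at $q_i$, with $z_i$ restricting
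to a coordinate on the tail~$T_i$.

\smallskip
\emph{Step 1: the holomorphic differential.}
Let $\eta$ be a holomorphic section of the relative dualizing sheaf of $\cU\to\Delta$ which is
not identically zero on any fiber. Near $q_i$ it equals $g\,dz_i/z_i$, with $g$ holomorphic on
$\cU$. Since $\eta$ has no zeros on the smooth fibers, the zeros of $g$ lie in the coordinate
hyperplanes. So $g$ is a monomial times a unit. As $x_iz_i$ is a coordinate on $\Delta$, on
the smooth fibers near $q_i$ we get
\begin{equation}\label{eta_e}
\eta=\rho_i(t)\,h_i\,\frac{dz_i}{z_i^{\mu}},\qquad \rho_i(t)\ne0,
\end{equation}
where $\mu\in\mathbb Z$ and $h_i$ is holomorphic near $q_i$ in $\cU$, with $h_i(q_i)=1$.

We claim that $\mu=2$. A small circle $|z_i|=\epsilon$ cuts off a disc from $\Sigma_r$, namely
the smoothed tail. The vector field dual to $\eta$ has no zeros on this disc. Along the circle
it is homotopic, through nowhere zero fields, to $z_i^\mu\,\partial/\partial z_i$. Capping the
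disc off with $\{|z_i|\le\epsilon\}$ gives a vector field of total index $\mu$ on a sphere, so
$\mu=2$.

Put $\rho=(\rho_1,\dots,\rho_\ell)$. After passing to a subsequence,
$\rho(t_r)/|\rho(t_r)|$ converges to a unit vector $(c_i)$. Define $w\in E_b$ by
$w_i=c_i\,\partial/\partial z_i$.

\smallskip
\emph{Step 2: the map and a section as one function.}
Let $\xi\in K$. Since $\cK$ is a vector bundle, $\xi$ is a uniform limit of sections
$\xi_r\in\cV_{b_r}$. Choose a holomorphic section $y$ of $\cU\to\Delta$ through a smooth point
$y_0$ of $\Sigma$ on the core, and put $y_r=y(t_r)$.

Take a chart of $X$ centered at $u_r(y_r)$ in which $J$ equals the standard structure
$\mathfrak i$ at the origin. Take a frame of $L$ whose connection matrix $\theta_r$ vanishes at
the origin. We choose these to converge smoothly to such a chart and frame at $u(G)$. After
shrinking $B$, we obtain functions
\[
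F_r=\big(u_r,\ \xi_r-\xi_r(y_r)\big)\colon\Sigma_r\cap B\longrightarrow\C^{n+m}.
\]
They converge uniformly to a function $F$ which vanishes on $G$. On $T_i$ near $q_i$,
\[
F=z_iF_i'+O(|z_i|^2),\qquad
F_i'=\big(du(\partial/\partial z_i),\ \nabla_{\partial/\partial z_i}\xi\big)\big|_{q_i}.
\]
If $j$ is the complex structure of $\Sigma_r$, then
$\dbar u_r=\frac12(\mathfrak i-J(u_r))\,du_r\circ j$ and
$\dbar\xi_r=-(u_r^*\theta_r)^{0,1}\xi_r$. Since $\mathfrak i-J$ and $\theta_r$ vanish at the
origin,
\begin{equation}\label{ineq_e}
F_r(y_r)=0,\qquad |\dbar F_r|\le\mathrm{const}\cdot|du_r|\,|F_r| .
\end{equation}

Choose $\epsilon_r\to0$ so slowly that the circles
$\gamma_{i,r}=\Sigma_r\cap\{|z_i|=\epsilon_r\}$ converge to $q_i$ in $\cU$ and
\begin{equation}\label{circle_e}
F_r=z_iF_i'+o(\epsilon_r)\qquad\text{on }\gamma_{i,r}.
\end{equation}
Let $\Omega_r\subset\Sigma_r\cap B$ be the genus-one region bounded by these circles.

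\smallskip
\emph{Step 3: making $F_r$ holomorphic.}
We construct matrix functions $\Phi_r$ such that $\Phi_rF_r$ is holomorphic on $\Omega_r$ and
$\Phi_r\to\mathrm{Id}$ uniformly on the circles $\gamma_{i,r}$. For Theorem~\ref{main} one can
simply take $\Phi_r=\mathrm{Id}$, because there the charts and frames can be chosen
holomorphic.

In general, put $\cA_r=(\dbar F_r)F_r^*/|F_r|^2$ at the points of $\Omega_r$ where $F_r\ne0$,
and $\cA_r=0$ on the rest of $\Sigma_r$. By \eqref{ineq_e}, $\dbar F_r=\cA_rF_r$ on $\Omega_r$
and $|\cA_r|\le\mathrm{const}\cdot|du_r|$. So $\cA_r$ is bounded in $L^p$. It tends to zero in
$L^p$ on compact sets away from the nodes, because $du=0$ on $G$ and $\epsilon_r\to0$.

Consider the equation
\[
\dbar\phi+\phi\,\cA_r=0
\]
for row vectors $\phi$ of $n+m$ sections of $\cO(y_r)$ over the torus $\Sigma_r$. By
Riemann-Roch, its solution space has dimension at least $n+m$. By Lemma~\ref{montel}, every
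sequence of solutions of supremum norm one has a subsequence converging uniformly to a nonzero
vector of holomorphic sections of $\cO(y_0)$ over $\Sigma$. These sections are constant
functions, since $h^0(\cO(y_0))=1$ by Lemma~\ref{vanish}(1).

Fix points $y_r'\in\Sigma_r$ converging to a point other than $y_0$. By the previous paragraph,
all solutions satisfy $\sup|\phi|\le\mathrm{const}\cdot|\phi(y_r')|$ once $r$ is large. So
evaluation at $y_r'$ is injective on the solution space, and hence bijective. Let $\Phi_r$ be
the matrix of solutions with $\Phi_r(y_r')=\mathrm{Id}$. These matrices are bounded as
sections of $\cO(y_r)$, and their only possible limit is $\mathrm{Id}$. Thus
$\Phi_r\to\mathrm{Id}$ uniformly away from $y_0$.

By the product rule, $\Phi_rF_r$ is holomorphic on $\Omega_r-\{y_r\}$. If $\zeta$ is a
coordinate centered at $y_r$, then $\zeta\Phi_r$ is continuous and $F_r(y_r)=0$. So
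$\zeta\,\Phi_rF_r\to0$ at $y_r$, and the singularity is removable.

\smallskip
\emph{Step 4: Cauchy's theorem.}
Integrate the holomorphic form $\Phi_rF_r\,\eta$ over $\partial\Omega_r$. By \eqref{eta_e} with
$\mu=2$ and \eqref{circle_e},
\[
0=\sum_i\oint_{\gamma_{i,r}}\Phi_rF_r\,\eta
=2\pi\mathfrak i\sum_i\rho_i(t_r)\big(F_i'+o(1)\big).
\]
Dividing by $|\rho(t_r)|$ and letting $r\to\infty$ gives $\sum_ic_iF_i'=0$. The first $n$
components of this identity say that $\cD_bw=0$. The last $m$ say that $\xi\in K_w$. Since $w$
was chosen before $\xi$, we get $K\subset K_w$. Both spaces have dimension $N$ by
\eqref{Kdim_e}, so they are equal.
\end{proof}

\end{document}
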